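\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scriptE}{\mathcal{E}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Fourier restriction to polynomial curves]{A short proof of uniform Fourier restriction to polynomial curves in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stovall's uniform restriction theorem for polynomial curves with affine arclength measure, in the full range of exponents. Beyond calculus, it uses only the theorems of Plancherel and Marcinkiewicz.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the restriction of the Fourier transform to a polynomial curve $\gamma:\R\to\R^d$. The torsion $L_\gamma=\det(\gamma',\ldots,\gamma^{(d)})$ may have zeros, and these degrade the estimates that hold with Euclidean arclength. Affine arclength,
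$$
\lambda_\gamma\,dt=|L_\gamma|^{\frac2{d(d+1)}}\,dt,
$$
compensates for the zeros and makes the problem invariant under affine maps and changes of parameter. Dendrinos--Wright \cite{DW} asked whether the resulting bounds depend on $\gamma$ only through its degree, and Stovall \cite{Stovall} showed that they do. Our purpose is to give a simpler proof of her theorem.

\begin{theorem}[\cite{Stovall}]\label{T:main}
Suppose that
\begin{equation}\label{E:range}
p'=\tfrac{d(d+1)}2\,q,\qquad q>\tfrac{d^2+d+2}{d^2+d}.
\end{equation}
Then every polynomial curve $\gamma:\R\to\R^d$ of degree at most $N$ and every Schwartz function $g$ on $\R^d$ satisfy
\begin{equation}\label{E:restriction}
\|\hat g\circ\gamma\|_{L^q(\lambda_\gamma\,dt)}\le C_{N,d,p}\|g\|_{L^p(\R^d)},
\end{equation}
where $C_{N,d,p}$ depends only on $N$, $d$, and $p$.
\end{theorem}

The range is optimal: scaling dictates the first condition in \eqref{E:range}, and the second is necessary by work of Arkhipov--Chubarikov--Karatsuba \cite{ACK}. We do not consider Lorentz space estimates at the endpoint.

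\subsection*{Prior results}
In the plane, Theorem~\ref{T:main} follows from Sj\"olin's theorem on convex curves \cite{Sjolin}. For nondegenerate curves in higher dimensions, Prestini \cite{Prestini} and Christ \cite{Christ} obtained partial ranges by studying $d$-fold convolutions, and Drury \cite{Drury} reached the full range by an iteration involving offspring curves. Monomial curves and their perturbations were treated in \cite{DrMa85,DrMa87,BOS09,DeMu}. For general polynomial curves, Dendrinos--Wright \cite{DW} proved a difficult geometric inequality and deduced \eqref{E:restriction} in Christ's range, which was then enlarged in \cite{BOS13}.

Stovall's proof combines that geometric inequality with a uniform version of Drury's iteration, a Littlewood--Paley estimate, and a multilinear estimate with decay between dyadic torsion scales. Later, de Dios Pont \cite{dDP} reproved the geometric inequality by compactness and extended the theorem to complex curves, keeping Stovall's analytic argument. None of these four ingredients is used here.

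The closest precedent for our method is the work of Ham--Lee \cite{HL}, who adapted the broad--narrow argument of Bourgain--Guth \cite{BG} to curves. Their estimates hold for general measures on $\R^d$, but exclude the scaling line, on which all of the exponents \eqref{E:range} lie. Recently, Cuenin--Denson--Hickman \cite{CDH} gave a new proof of the sharp $L^2$ estimate for nondegenerate curves by a Stein--Tomas argument.

\subsection*{Outline of proof}
By duality and interpolation, it is enough to bound the extension of a function $f$ with $|f|\le\chi_E$. We cut the curve into $K$ arcs, each carrying the same share $m$ of the affine arclength of $E$. At each point of $\R^d$, the extension of $f$ is controlled either by the contribution of one arc or by the geometric mean of the contributions of $d$ nonadjacent arcs. Terms of the first kind can be absorbed when $K$ is large, because the arcs share $E$ equally. Terms of the second kind can be estimated by Plancherel's theorem, because the gaps between the arcs have affine arclength at least $m$.

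Thus the only geometry needed is a lower bound for a Jacobian at points separated in affine arclength. We prove this in Section~\ref{S:jacobian}. Section~\ref{S:mass} contains the argument just described, and Section~\ref{S:interp} the interpolation.

The pointwise alternative and the $d$-linear $L^2$ estimate are taken from \cite{BG,HL}, and the change of variables behind the latter goes back to \cite{Prestini,Christ}. Cutting into intervals of equal mass, in order to exploit a gap between two Lebesgue exponents, is the idea of the Christ--Kiselev lemma \cite{CK}; cells of equal mass also drive Guth's partitioning argument \cite{Guth}. The new point is that such a partition supplies both the gain in the narrow term and a scale invariant separation in the broad term.

\subsection*{The extension operator and other notation}
When $d=1$, the theorem is the Hausdorff--Young inequality, applied on each interval where $\gamma$ is monotone. It is also trivial when $L_\gamma\equiv0$. We therefore fix $d\ge2$ and a curve $\gamma$ of degree at most $N$ with $L_\gamma\not\equiv0$, and write
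$$
D=\tfrac{d(d+1)}2,\qquad \lambda=|L_\gamma|^{1/D},\qquad d\mu=\lambda\,dt,\qquad
J(t_1,\ldots,t_d)=\det(\gamma'(t_1),\ldots,\gamma'(t_d)).
$$
We take $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, so that the adjoint of $g\mapsto\hat g\circ\gamma$ is
$$
\scriptE f(x)=\int_\R e^{ix\cdot\gamma(t)}f(t)\,d\mu(t).
$$
The Wronskian of $u_1,\ldots,u_k$ is $W(u_1,\ldots,u_k)=\det(u_i^{(j-1)})_{i,j=1}^k$. Unless otherwise stated, the constants in $\lesssim$ and $\gtrsim$ depend only on $N$, $d$, and the Lebesgue exponents.

\section{A uniform Jacobian estimate}\label{S:jacobian}

For $1\le k\le d$, let $W_k=W(\gamma_1',\ldots,\gamma_k')$. This is a polynomial of degree at most $dN$, and $W_d=L_\gamma$. Since $L_\gamma\not\equiv0$, the polynomials $\gamma_i'$ are linearly independent, so no $W_k$ vanishes identically. (In a basis of monic polynomials of distinct degrees, the leading coefficient of the Wronskian is the Vandermonde determinant of the degrees.)

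Let $Z$ be the set of real parts of the complex zeros of $W_1\cdots W_d$. Then $\R\setminus Z$ has at most $d^2N+1$ components. Here and in Section~\ref{S:mass}, $I$ denotes one of them.

\begin{proposition}\label{P:jacobian}
Let $t_1<\cdots<t_d$ be points of $I$, and let $m>0$. If each of the $d+1$ components of $I\setminus\{t_1,\ldots,t_d\}$ has $\mu$-measure at least $m$, then
\begin{equation}\label{E:jacobian}
|J(t_1,\ldots,t_d)|\gtrsim m^{D-d}\prod_{j=1}^d\lambda(t_j).
\end{equation}
\end{proposition}

We will deduce this from a lemma about smooth functions.

\begin{lemma}\label{L:wronskian}
Let $u_1,\ldots,u_n$ be smooth real functions on $I$ whose Wronskians $w_k=W(u_1,\ldots,u_k)$, $1\le k\le n$, have no zeros. For $t_1<\cdots<t_n$ in $I$, set $\Delta(t)=\det(u_i(t_j))$. Then $\Delta$ is nonzero and has constant sign.

Suppose in addition that the intervals $U_j=(t_j-\delta_j,t_j+\delta_j)$ are disjoint and contained in $I$, and that $|w_k(s)|\le B|w_k(s')|$ for all $j,k$ and all $s,s'\in U_j$. Then
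\begin{equation}\label{E:wronskian}
|\Delta(t)|\ge c_{n,B}\prod_{j=1}^n|w_n(t_j)|^{\frac1n}\,\delta_j^{\frac{n-1}2},
\end{equation}
where $c_{n,B}>0$ depends only on $n$ and $B$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Implicit constants in this proof depend on $n$ and $B$.

Let $\tilde u_i=(u_{i+1}/u_1)'$ for $1\le i\le n-1$, and let $\tilde w_k$ and $\tilde\Delta$ be the Wronskians and the determinant formed from these functions. By the Leibniz rule, multiplying each of $\ell$ functions by $h$ multiplies their Wronskian by $h^\ell$. Hence
\begin{equation}\label{E:tilde w}
\tilde w_k=W\bigl(1,\tfrac{u_2}{u_1},\ldots,\tfrac{u_{k+1}}{u_1}\bigr)=u_1^{-(k+1)}w_{k+1}.
\end{equation}
Since $u_1=w_1$, the $\tilde u_i$ inherit the hypotheses of the lemma, with $B^{n+1}$ in place of $B$.

In $\Delta(t)$, factor $u_1(t_j)$ out of the $j$-th column, and then subtract from each column the preceding one. The first row becomes $(1,0,\ldots,0)$, so the fundamental theorem of calculus and multilinearity give
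\begin{equation}\label{E:recursion}
\Delta(t)=\prod_{j=1}^nu_1(t_j)\int_{(t_1,t_2)\times\cdots\times(t_{n-1},t_n)}\tilde\Delta(s)\,ds.
\end{equation}
By induction, $\tilde\Delta$ is nonzero and has constant sign, so the same is true of $\Delta$. Moreover, shrinking the domain of integration can only decrease the absolute value of the integral.

To prove \eqref{E:wronskian}, fix $i\in\{1,\ldots,n\}$. Label the $n-1$ variables of integration, in order, as $s_j$, $j\ne i$, and keep only the region where
$$
s_j\in(t_j,t_j+\tfrac12\delta_j)\quad\text{for $j<i$},\qquad
s_j\in(t_j-\tfrac12\delta_j,t_j)\quad\text{for $j>i$}.
$$
There, the interval of radius $\frac12\delta_j$ about $s_j$ lies in $U_j$, so the inductive hypothesis yields
$$
|\tilde\Delta(s)|\gtrsim\prod_{j\ne i}|\tilde w_{n-1}(t_j)|^{\frac1{n-1}}\,\delta_j^{\frac{n-2}2}.
$$
The region has volume $\prod_{j\ne i}\frac12\delta_j$, and therefore
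$$
|\Delta(t)|\gtrsim\prod_{j=1}^n|u_1(t_j)|\;\prod_{j\ne i}|\tilde w_{n-1}(t_j)|^{\frac1{n-1}}\,\delta_j^{\frac n2}.
$$
Now take the geometric mean of these $n$ inequalities. Each $j$ occurs in the second product for $n-1$ values of $i$, so
$$
|\Delta(t)|\gtrsim\prod_{j=1}^n|u_1(t_j)|\,|\tilde w_{n-1}(t_j)|^{\frac1n}\,\delta_j^{\frac{n-1}2}.
$$
By \eqref{E:tilde w}, this is \eqref{E:wronskian}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:jacobian}]
Of the two components of $I\setminus\{t_1,\ldots,t_d\}$ adjacent to $t_j$, let $G_j$ be the shorter, and let $2\delta_j$ be its length, which is finite because $d\ge2$. The intervals $U_j=(t_j-\delta_j,t_j+\delta_j)$ are disjoint and contained in $I$.

If $z$ is a complex zero of some $W_k$, then $\operatorname{Re}z\notin I$, so $|t_j-z|\ge2\delta_j$. Consequently,
$$
\tfrac12\le\frac{|s-z|}{|t_j-z|}\le\tfrac32\quad\text{for $s\in U_j$},\qquad
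\frac{|s-z|}{|t_j-z|}\le2\quad\text{for $s\in G_j$}.
$$
Factor each $W_k$ into linear terms. The first estimate shows that Lemma~\ref{L:wronskian} applies to $\gamma_1',\ldots,\gamma_d'$ with $B=3^{dN}$. The second shows that $\lambda\lesssim\lambda(t_j)$ on $G_j$, whence
$$
m\le\mu(G_j)\lesssim\delta_j\lambda(t_j).
$$
Since $|W_d|^{\frac1d}=\lambda^{\frac{d+1}2}$ and $\frac{d(d-1)}2=D-d$, we conclude that
\[
|J(t_1,\ldots,t_d)|\gtrsim\prod_{j=1}^d\lambda(t_j)\bigl(\delta_j\lambda(t_j)\bigr)^{\frac{d-1}2}\gtrsim m^{D-d}\prod_{j=1}^d\lambda(t_j).\qedhere
\]
\end{proof}

\subsection*{Comparison with prior work}
The first assertion of Lemma~\ref{L:wronskian} is classical \cite{Polya}. The recursion \eqref{E:recursion} and the use of the zeros of the $W_k$ are also the starting point of \cite{DW}, and the geometric mean plays the role of the arithmetic--geometric mean inequality for Schur polynomials in \cite{dDP}. Those articles prove, after a finer decomposition, that
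$$
|J(t_1,\ldots,t_d)|\gtrsim\prod_j|L_\gamma(t_j)|^{\frac1d}\prod_{i<j}|t_i-t_j|.
$$
This requires control of the Wronskians across the many scales that may separate the $t_j$. The cruder bound \eqref{E:jacobian} sees only the smallest gap. It can therefore be proved by integrating near the $t_j$, where all of the Wronskians are roughly constant.

\section{Arcs of equal mass}\label{S:mass}

We now prove a restricted type estimate for the extension operator.

\begin{proposition}\label{P:restricted}
Let $D+1<r<\infty$. If $E\subset I$ has finite $\mu$-measure and $|f|\le\chi_E$, then
\begin{equation}\label{E:restricted}
\int_{\R^d}|\scriptE f|^r\,dx\lesssim\mu(E)^{r-D}.
\end{equation}
\end{proposition}

\begin{proof}
For $R>0$, let $A_R$ be the least constant such that
$$
\int_{|x|<R}|\scriptE f|^r\,dx\le A_R\,\mu(E)^{r-D}
$$
whenever $E\subset I$, $\mu(E)\le R$, and $|f|\le\chi_E$. It is finite because $|\scriptE f|\le\mu(E)$. We must bound $A_R$ independently of $R$.

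Fix such $E$ and $f$, with $\mu(E)>0$. Let $K\ge2d+1$ be an integer, to be chosen below, and set $m=\mu(E)/K$. Since $\mu$ has no atoms, we can partition $I$ into intervals $I_1,\ldots,I_K$, numbered from left to right, with
$$
\mu(E\cap I_k)=m,\qquad 1\le k\le K.
$$
Let $f_k=\chi_{I_k}f$. Call a $d$-tuple of indices $(k_1,\ldots,k_d)$ \emph{separated} if
$$
k_1\ge2,\qquad k_{j+1}\ge k_j+2\quad(1\le j<d),\qquad k_d\le K-1.
$$

\begin{lemma}\label{L:multilinear}
For every separated tuple,
$$
\int_{\R^d}\prod_{j=1}^d|\scriptE f_{k_j}|^2\,dx\lesssim m^{2d-D}.
$$
\end{lemma}

We first finish the proof of the proposition, taking the lemma for granted.

Fix $x$, and let $a$ be the $(2d+1)$-st largest of the $K$ numbers $|\scriptE f_k(x)|$. Then $a\le m$, and
$$
|\scriptE f(x)|\le2d\max_k|\scriptE f_k(x)|+Ka.
$$
There are $2d+1$ indices $k$ with $|\scriptE f_k(x)|\ge a$. If we list them in increasing order, those in the even positions form a separated tuple. For this tuple, $a^{2d}\le\prod_j|\scriptE f_{k_j}(x)|^2$. Also $a^r\le m^{r-2d}a^{2d}$, because $r>D+1=2d+\frac{(d-1)(d-2)}2\ge2d$. Hence, at every point,
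\begin{equation}\label{E:pointwise}
|\scriptE f|^r\le(4d)^r\sum_{k=1}^K|\scriptE f_k|^r+(2K)^r\,m^{r-2d}\sum_{\text{separated}}\;\prod_{j=1}^d|\scriptE f_{k_j}|^2.
\end{equation}

Integrate \eqref{E:pointwise} over $|x|<R$. To the first sum we apply the definition of $A_R$, with the sets $E\cap I_k$. To the second, which has at most $K^d$ terms, we apply Lemma~\ref{L:multilinear}. This gives
$$
\int_{|x|<R}|\scriptE f|^r\,dx\le\bigl((4d)^rKA_R+C_{N,d}\,2^rK^{r+d}\bigr)\,m^{r-D}.
$$
Since $m=\mu(E)/K$, taking the supremum over $E$ and $f$ yields
$$
A_R\le(4d)^rK^{D+1-r}A_R+C_{N,d}\,2^rK^{D+d}.
$$
Because $r>D+1$, we may choose $K$, depending only on $d$ and $r$, so that $(4d)^rK^{D+1-r}\le\frac12$. Then $A_R\lesssim1$, and \eqref{E:restricted} follows on letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:multilinear}]
Let $Q$ be the interior of $I_{k_1}\times\cdots\times I_{k_d}$. If $t\in Q$, then by separation, each component of $I\setminus\{t_1,\ldots,t_d\}$ contains one of the $I_k$, and so has $\mu$-measure at least $m$. Thus \eqref{E:jacobian} holds throughout $Q$. In particular, $J$ is nonzero and has constant sign there.

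The map $\Phi(t)=\gamma(t_1)+\cdots+\gamma(t_d)$ has Jacobian $J$, and it is injective on $Q$. Indeed, for $s,t\in Q$,
$$
\Phi(t)-\Phi(s)=\sum_{j=1}^d(t_j-s_j)v_j,\qquad v_j=\int_0^1\gamma'(s_j+\theta(t_j-s_j))\,d\theta.
$$
By multilinearity, $\det(v_1,\ldots,v_d)$ is an average of values of $J$ at points of $Q$. Hence the $v_j$ are linearly independent, and $\Phi(t)=\Phi(s)$ forces $t=s$.

With $F(t)=\prod_jf_{k_j}(t_j)\lambda(t_j)$, we may therefore write
$$
\prod_{j=1}^d\scriptE f_{k_j}(x)=\int_Qe^{ix\cdot\Phi(t)}F(t)\,dt=\int_{\Phi(Q)}e^{ix\cdot\xi}\,\frac{F}{|J|}(\Phi^{-1}(\xi))\,d\xi.
$$
Applying Plancherel's theorem, changing variables back, and using \eqref{E:jacobian}, we obtain
\[
\int_{\R^d}\prod_{j=1}^d|\scriptE f_{k_j}|^2\,dx=(2\pi)^d\int_Q\frac{|F|^2}{|J|}\,dt
\lesssim m^{d-D}\prod_{j=1}^d\int|f_{k_j}|^2\,d\mu\le m^{2d-D}.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{S:interp}

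We use the Marcinkiewicz interpolation theorem \cite[Ch.~XII, \S4]{Zygmund} in the following form. Let $1\le p_i\le q_i<\infty$ for $i=0,1$, with $q_0\ne q_1$. Suppose that a linear operator $T$, defined on $L^1\cap L^\infty$, satisfies
$$
\alpha\,\mu(\{|Tg|>\alpha\})^{1/q_i}\le M_i\|g\|_{L^{p_i}},\qquad\alpha>0,\quad i=0,1.
$$
If $(\frac1p,\frac1q)$ lies on the open segment joining the points $(\frac1{p_i},\frac1{q_i})$, then $\|Tg\|_{L^q(\mu)}\le M\|g\|_{L^p}$, where $M$ depends only on $M_0$, $M_1$, and the exponents.

Take $Tg=\hat g\circ\gamma$. The case $(p,q)=(1,\infty)$ of Theorem~\ref{T:main} is trivial, so let $(p,q)$ satisfy \eqref{E:range} with $q<\infty$. Then $D+1<p'=Dq<\infty$.

Let $g\in L^1\cap L^\infty$ and $\alpha>0$. Let $I$ be a component of $\R\setminus Z$, let $E$ be a bounded measurable subset of $I\cap\{|Tg|>\alpha\}$, and set $f=Tg/|Tg|$ on $E$ and $f=0$ elsewhere. By Fubini's theorem, H\"older's inequality, and Proposition~\ref{P:restricted} with $r=p'$,
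$$
\alpha\,\mu(E)\le\int Tg\,\overline f\,d\mu=\int_{\R^d}g\,\overline{\scriptE f}\,dx\lesssim\|g\|_{L^p}\,\mu(E)^{1-\frac1q}.
$$
Taking the supremum over $E$ and summing over the at most $d^2N+1$ components $I$, we find that
$$
\alpha\,\mu(\{|Tg|>\alpha\})^{1/q}\lesssim\|g\|_{L^p}.
$$

The points $(\frac1p,\frac1q)$ for which we have proved this weak type bound form an open line segment, on which $p<\frac{D+1}D<q$. Each of them lies strictly between two others, so the Marcinkiewicz theorem gives \eqref{E:restriction}, with a constant depending only on $N$, $d$, and $p$. This proves Theorem~\ref{T:main}. \qed

\end{document}
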